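\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,slashed,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\hdv}{\widehat{\mathrm{div}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title[T-duality by averaging]{Ricci flow, Killing spinors, and T-duality by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

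\begin{abstract}
We give a short proof of Garcia-Fernandez's theorem that T-duality exchanges invariant solutions of the Ricci flow and of the Killing spinor equations on arbitrary Courant algebroids. Both equations are written with an auxiliary torsion-free connection, and both are affine in it. Their averages over the torus are the dual equations.
\end{abstract}

\maketitle

\section{Introduction}

A generalized metric $G$ on a Courant algebroid has many compatible torsion-free connections, even after their divergence $\dv$ is prescribed. Garcia-Fernandez \cite{GF} used these connections to define a Ricci flow and Killing spinor equations for the pair $(G,\dv)$, and proved that both are preserved by T-duality. The purpose of this note is to simplify the proof.

The setting is as follows. Let $E \to M$ and $\hat E \to \hat M$ be Courant algebroids, equivariant under free actions of tori $T$ and $\hat T$ with $M/T = B = \hat M/\hat T$. A duality is an isomorphism
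\[
\psi \colon E/T \to \hat E/\hat T
\]
of Courant algebroids over $B$. This point of view is due to Cavalcanti and Gualtieri \cite{CaGu}. It covers topological T-duality \cite{BEM} and heterotic T-duality \cite{BarHek}. Here is an informal version of the result; the precise one is Theorem \ref{th:duality}.

\begin{theorem}[{\cite[Theorems 1.1 and 6.5]{GF}}]\label{th:intro}
The dual of an invariant solution of the Ricci flow, or of the Killing spinor equations, is again a solution.
\end{theorem}

Streets \cite{Streets} treated the flow on exact Courant algebroids, and Baraglia and Hekmati \cite{BarHek} treated its stationary points in the heterotic case. In general there are two known routes. The first, in \cite{GF}, builds a special connection adapted to the reduction, by cancelling the torsion of a metric connection and then correcting its divergence. To use this connection one must first show that the Ricci tensor and the Dirac operator do not depend on the choice. Kupka, Strickland-Constable and Valach \cite[\S 4.2]{KSV} proceed in a similar way for Poisson--Lie T-duality.

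The second route eliminates the connection. \v Severa and Valach \cite{SV} define a Ricci tensor by a closed formula in the bracket and the divergence, which is visibly preserved by duality. Cavalcanti, Pedregal and Rubio \cite{CPR} prove that it equals the tensor of \cite{GF}. Together these give the shortest proof known to us for the flow. Frame formulae which can play the same role for spinors are in \cite[\S 2.4]{KSV}. Both routes rest on two separate cancellations, one in a trace of the curvature and one in a Clifford contraction.

Our argument needs neither cancellation. If an equation holds with some connection $D$, which need not be invariant, we put
\[
\hat D_u v = \int_T \tau \cdot (D_u v)\, d\tau
\]
for invariant sections $u,v$, and read this as a connection on $\hat E$. Every identity which is affine in $D$ and has invariant coefficients passes to $\hat D$. The conditions on the metric, torsion and divergence are of this kind, and so are the Killing spinor equations. Curvature is normally quadratic in the connection, but the mixed curvature which defines the Ricci tensor is affine in $D$ (Lemma \ref{lem:affine}). So one step produces the dual connection and both dual equations. It requires no existence theorem for connections and no closed formula for the Ricci tensor or the Dirac operator.

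Averaging a connection is a classical device, and the affine behaviour of the curvature can be read off from the variation formulae in \cite[\S 4.2]{GF} and \cite[\S 3]{CPR}. What we have not found in the literature is their combination to average the equations themselves.

Section \ref{sec:equations} fixes the definitions and Section \ref{sec:duality} contains the proof. The definitions in \cite{GF} presuppose that an equation which holds for one admissible connection holds for all of them. This known fact plays no part in the averaging argument. We prove it in Section \ref{sec:choice}, so that the theorem is established under either reading without assuming any result of \cite{GF}.

\section{Ricci flow and the Killing spinor equations}\label{sec:equations}

\subsection{Torsion-free connections and curvature}

Let $E$ be a Courant algebroid over $M$, with pairing $\la\cdot,\cdot\ra$, Dorfman bracket $[\cdot,\cdot]$ and anchor $\pi$. Identifying $E$ with $E^*$, we have
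\begin{equation}\label{eq:courant}
[u,fv] = f[u,v] + \pi(u)(f)v, \qquad [u,v] + [v,u] = \pi^* d\la u,v\ra
\end{equation}
for $u,v \in \Gamma(E)$ and $f \in C^\infty(M)$.

A \emph{generalized metric} is an orthogonal involution $G$ of $E$. Its eigenbundles $V_\pm$ may have any rank and signature, and $u^+$ denotes the component of $u$ in $V_+$. A \emph{divergence operator} is a linear map $\dv \colon \Gamma(E) \to C^\infty(M)$ with $\dv(fu) = f\,\dv(u) + \pi(u)(f)$. Throughout,
\[
u,v,w \in \Gamma(E), \qquad a,c \in \Gamma(V_+), \qquad b \in \Gamma(V_-).
\]
We write $\{u_\alpha\}$ and $\{e_i\}$ for local frames of $E$ and $V_+$, and $\{u^\alpha\}$ and $\{e^i\}$ for their duals under the pairing.

An \emph{$E$-connection} on a vector bundle $W$ is a bilinear map $D \colon \Gamma(E) \times \Gamma(W) \to \Gamma(W)$ such that
\begin{equation}\label{eq:leibniz}
D_{fu}s = fD_us, \qquad D_u(fs) = fD_us + \pi(u)(f)s.
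\end{equation}
Let $\cD(G,\dv)$ be the set of $E$-connections on $E$ which are orthogonal, preserve $G$, are torsion-free and have divergence $\dv$. These conditions read
\begin{align}
\la D_uv,w\ra + \la v,D_uw\ra &= \pi(u)\la v,w\ra, \tag{D1}\\
D_u(Gv) - G(D_uv) &= 0, \tag{D2}\\
\la D_uv - D_vu,w\ra + \la D_wu,v\ra &= \la [u,v],w\ra, \tag{D3}\\
\textstyle\sum_\alpha \la D_{u_\alpha}v,u^\alpha\ra &= \dv(v). \tag{D4}
\end{align}
The \emph{curvature} and the \emph{Ricci tensor} of $D \in \cD(G,\dv)$ are
\begin{align*}
R^+_D(c,b)a &= D_cD_ba - D_bD_ca - D_{[c,b]}a,\\
\Ric^+_D(b,a) &= \textstyle\sum_i \la R^+_D(e_i,b)a,e^i\ra.
\end{align*}
They are tensors because $\la c,b\ra = 0$. The first formula in the next lemma is well known \cite{Hitchin,Gualtieri,GF}. The point of the second is that $D$ occurs only once in each term.

\begin{lemma}\label{lem:affine}
If $D \in \cD(G,\dv)$, then $D_ba = [b,a]^+$ and
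\begin{equation}\label{eq:affine}
R^+_D(c,b)a = D_c\big([b,a]^+\big) - [b,D_ca]^+ - D_{[c,b]}a.
\end{equation}
\end{lemma}

\begin{proof}
Take $(u,v,w) = (b,a,c)$ in (D3). Since $D$ preserves $V_-$, what remains is $\la D_ba,c\ra = \la [b,a],c\ra$. Thus $D_b = [b,\cdot]^+$ on $\Gamma(V_+)$. Substitute this in the definition of $R_D^+$.
\end{proof}

\subsection{Spinors}

A \emph{spinor bundle} for $V_+$ is a real or complex Clifford module $S$, with $a\cdot a = \la a,a\ra$, such that Clifford multiplication generates $\End S$. Let $N$ be its rank. The equations are posed on a \emph{twisted spinor bundle} $\cS = S \otimes (\det S^*)^{1/N}$. This is the same thing as a spinor bundle $\cS$ with a nowhere vanishing $\nu \in \Gamma(\det \cS^*)$. Indeed, the twist trivializes the determinant, and a spinor bundle with trivialized determinant is its own twist by the trivial root.

The spin connection induced on $\cS$ by $D \in \cD(G,\dv)$, also written $D$, is the $E$-connection characterized by
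\begin{align}
D_u(a\cdot\eta) - (D_ua)\cdot\eta - a\cdot D_u\eta &= 0, \tag{D5}\\
\textstyle\sum_k \nu(\eta_1,\dots,D_u\eta_k,\dots,\eta_N) &= \pi(u)\big(\nu(\eta_1,\dots,\eta_N)\big), \tag{D6}
\end{align}
for $\eta,\eta_k \in \Gamma(\cS)$. These conditions do determine it: the difference of two candidates for $D_u$ is a scalar by (D5), and is trace-free by (D6).

For arbitrary $E$-connections, the difference between the two sides of each of (D1)--(D6) is $C^\infty(M)$-linear in every argument. This follows from \eqref{eq:leibniz}, together with \eqref{eq:courant} for (D3) and the Leibniz rule of $\dv$ for (D4). The six conditions can therefore be checked on local frames.

\subsection{The equations}

\begin{definition}\label{def:equations}
A smooth family $(G_t,\dv_t)$ solves the \emph{Ricci flow} if, for each $t$ and a choice of $D \in \cD(G_t,\dv_t)$,
\begin{equation}\label{eq:flow}
\la (\partial_tG_t)b,a\ra = -2\Ric^+_D(b,a)
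\end{equation}
for all sections $a$ and $b$ of the eigenbundles $V_+$ and $V_-$ of $G_t$.

A pair $(G,\dv)$ solves the \emph{Killing spinor equations} if there are a twisted spinor bundle $\cS$ for $V_+$ and a nowhere vanishing $\eta \in \Gamma(\cS)$ such that, for a choice of $D \in \cD(G,\dv)$,
\begin{equation}\label{eq:killing}
D_b\eta = 0 \ \text{ for all } b, \qquad \slashed D^+\eta := \tfrac12 \textstyle\sum_i e^i\cdot D_{e_i}\eta = 0.
\end{equation}
\end{definition}

These are Definitions 5.1 and 5.6 of \cite{GF}. It makes no difference whether one asks for some choice of $D$ or for every choice (Proposition \ref{prop:choice}).

\section{T-duality by averaging}\label{sec:duality}

\subsection{Dual pairs}

An \emph{equivariant Courant algebroid} $(E,M,T)$ consists of a principal bundle $p \colon M \to B$ for a torus $T$ and a lift of the action to automorphisms of a Courant algebroid $E \to M$. The quotient $E/T$ is a Courant algebroid over $B$ with sections $\Gamma(E)^T$.

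\begin{definition}[\cite{GF}]\label{def:dual}
Two equivariant Courant algebroids $(E,M,T)$ and $(\hat E,\hat M,\hat T)$ over $B$ are \emph{dual} if there is a Courant algebroid isomorphism $\psi \colon E/T \to \hat E/\hat T$. Invariant pairs $(G,\dv)$ on $E$ and $(\hat G,\hdv)$ on $\hat E$ are then \emph{dual} if $\hat G\psi u = \psi Gu$ and $\hdv(\psi u) = \dv(u)$ for all $u \in \Gamma(E)^T$.
\end{definition}

We suppress $\psi$ from now on. Thus $E$ and $\hat E$ have the same invariant sections, and the invariant functions on both sides are $C^\infty(B)$. On these sections and functions the two pairings, brackets and anchors agree, as do dual metrics and dual divergences. The same holds over any open subset of $B$. An equivariant vector bundle is the pull-back of its quotient, so it has invariant local frames.

A twisted spinor bundle $\cS$ is \emph{equivariant} if the action lifts to $\cS$, preserving Clifford multiplication and $\nu$. For dual pairs, $\hat\cS = \hat p^*(\cS/T)$ is then a twisted spinor bundle for $\hat V_+ = \hat p^*(V_+/T)$, with the same invariant sections as $\cS$. A solution of the Killing spinor equations is \emph{invariant} if $(G,\dv)$ is invariant, $\cS$ is equivariant and $\eta$ is invariant. This is the meaning of the term in the proof of \cite[Theorem 6.5]{GF}; see also Example \ref{ex:plane}.

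\subsection{The dual connection and main result}

For a section $s$ of an equivariant bundle over $M$, let
\[
\overline{s} = \int_T \tau\cdot s \; d\tau,
\]
where $d\tau$ is the Haar probability measure. The section $\overline s$ is invariant, and equals $s$ if $s$ is invariant. If $P$ is a linear differential operator which commutes with $T$, differentiation under the integral sign gives $\overline{Ps} = P\overline s$. For such operators $P_k$ we therefore have
\begin{equation}\label{eq:principle}
\sum_k P_k\big(D_{u_k}s_k\big) = s \quad\Longrightarrow\quad \sum_k P_k\big(\overline{D_{u_k}s_k}\big) = \overline s.
\end{equation}

\begin{proposition}\label{prop:duality}
Let $(G,\dv)$ and $(\hat G,\hdv)$ be dual pairs, and let $D \in \cD(G,\dv)$. There is a connection $\hat D \in \cD(\hat G,\hdv)$ such that, on invariant sections,
\[
\hat D_uv = \overline{D_uv}, \qquad \Ric^+_{\hat D}(b,a) = \overline{\Ric^+_D(b,a)}.
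\]
If $\cS$ is an equivariant twisted spinor bundle for $V_+$, the spin connection of $\hat D$ on $\hat\cS$ satisfies $\hat D_u\eta = \overline{D_u\eta}$ for invariant $u$ and $\eta$.
\end{proposition}

\begin{proof}
Let $W$ be $E$ or $\cS$, and let $\hat W$ be $\hat E$ or $\hat\cS$ accordingly. Define an $\hat E$-connection on $\hat W$ locally by prescribing
\begin{equation}\label{eq:dualconnection}
\hat D_us = \overline{D_us}
\end{equation}
for $u$ and $s$ in invariant frames. Both sides of \eqref{eq:dualconnection} obey \eqref{eq:leibniz} for $f \in C^\infty(B)$, so they agree for all invariant $u$ and $s$. Hence $\hat D$ does not depend on the frames and is globally defined.

With invariant arguments, each of (D1)--(D6) is an identity of the form \eqref{eq:principle} with invariant right-hand side. So $\hat D$ satisfies these conditions on invariant frames, and therefore on all sections. That is, $\hat D \in \cD(\hat G,\hdv)$, and \eqref{eq:dualconnection} gives its spin connection.

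Finally, let $a,b,c$ be invariant. Then $[b,a]^+$ and $[c,b]$ are invariant, and $[b,\cdot]^+$ commutes with $T$. Applying \eqref{eq:principle} to \eqref{eq:affine}, and then Lemma \ref{lem:affine} to $\hat D$, we get
\[
\overline{R^+_D(c,b)a} = \hat D_c\big([b,a]^+\big) - [b,\hat D_ca]^+ - \hat D_{[c,b]}a = R^+_{\hat D}(c,b)a.
\]
Now take the trace in an invariant frame of $V_+$.
\end{proof}

\begin{theorem}\label{th:duality}
Let $(E,M,T)$ and $(\hat E,\hat M,\hat T)$ be dual in the sense of Definition \ref{def:dual}.
\begin{enumerate}[i)]
\item If invariant pairs $(G_t,\dv_t)$ solve the Ricci flow on $E$, then the dual pairs $(\hat G_t,\hdv_t)$ solve the Ricci flow on $\hat E$.
\item The pair $(\hat G,\hdv)$ dual to an invariant solution $(G,\dv)$ of the Killing spinor equations on $E$ solves these equations on $\hat E$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case let $D$ be a connection with which the equation holds, at a fixed time $t$ in case i). Let $\hat D$ be given by Proposition \ref{prop:duality}. The equations are tensorial in $a$ and $b$, so we may take these sections and the frame $\{e_i\}$ to be invariant.

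i) The families $G_t$ and $\hat G_t$ agree on invariant sections, hence so do their derivatives. The average of \eqref{eq:flow} is therefore
\[
\la (\partial_t\hat G_t)b,a\ra = -2\,\overline{\Ric^+_D(b,a)} = -2\Ric^+_{\hat D}(b,a).
\]

ii) The invariant spinor $\eta$ is also a nowhere vanishing section of $\hat\cS$. The average of \eqref{eq:killing} is
\[
\hat D_b\eta = \overline{D_b\eta} = 0, \qquad \tfrac12\textstyle\sum_i e^i\cdot \hat D_{e_i}\eta = \overline{\slashed D^+\eta} = 0. \qedhere
\]
\end{proof}

The dual solutions are invariant and duality is symmetric, so the invariant solutions on the two sides are exchanged. The same proof transports the equations $R^+_D = 0$ and, for invariant $\eta$, $D\eta = 0$. In general these do depend on $D$, so they have no connection-free form.

\begin{remark}
The proof uses that $T$ is compact, but not that it is abelian, and $\hat T$ may be any Lie group. It is noted in \cite{GF} that arbitrary structure groups can be allowed, and this can be recovered as follows. Take a left Haar measure and a function $\kappa$ on $M$, with support proper over $B$, such that $\int \tau\cdot\kappa\,d\tau = 1$. Put $\overline s = \int\tau\cdot(\kappa s)\,d\tau$. Then \eqref{eq:principle} holds for operators of order zero, which is enough for (D1)--(D6). Taking $\hat E = E$ we obtain an invariant connection, and by Proposition \ref{prop:choice} the equations hold with it. For an invariant connection the proof above applies with the bars omitted.
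\end{remark}

The following example, due to Bergshoeff, Kallosh and Ort\'in \cite{BKO}, shows that the invariance of the spinor cannot be dropped.

\begin{example}\label{ex:plane}
Let $M = (0,\infty)\times S^1$ and $E = TM\oplus T^*M$ with the untwisted bracket. Take for $V_+$ the graph of the flat metric $dr^2 + r^2d\theta^2$, with its Riemannian divergence. This pair is invariant, and the constant spinors of the plane solve \eqref{eq:killing}. Exchanging $\partial_\theta$ and $d\theta$ is a duality of $E$ with itself. It sends $V_+$ to the graph of $dr^2 + r^{-2}d\theta^2$, whose Gauss curvature is $-2/r^2$. The first equation in \eqref{eq:killing} asks for a parallel spinor for this metric, and there is no non-zero one.
\end{example}

\section{The choice of connection}\label{sec:choice}

We now check that ``some $D$'' and ``every $D$'' are equivalent in Definition \ref{def:equations}. Nothing in this section is new. The statement is in \cite[\S\S 3--4]{GF}, the argument for the Ricci tensor is that of \cite[\S 3]{CPR}, and the Clifford computation is standard.

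\begin{proposition}\label{prop:choice}
The tensor $\Ric^+_D$ and the operators $D_b$ and $\slashed D^+$ on $\Gamma(\cS)$ are the same for all $D \in \cD(G,\dv)$.
\end{proposition}

\begin{proof}
Let $D$ and $D' = D+\chi$ lie in $\cD(G,\dv)$. By Lemma \ref{lem:affine}, $\chi_ba = 0$. By (D4), the endomorphism $X_a \colon c \mapsto \chi_ca$ of $V_+$ is trace-free for every $a$. Put $L = [b,\cdot]^+$. Since $[c,b] = -[b,c]$, formula \eqref{eq:affine} gives
\[
R^+_{D'}(\cdot,b)a - R^+_D(\cdot,b)a = X_{La} - (LX_a - X_aL).
\]
In a local frame $L$ is $\pi(b)$ plus a matrix. So the trace of the right-hand side is $\tr X_{La} - \pi(b)(\tr X_a) = 0$.

Next take $\{e_i\}$ orthonormal, so that $e^i = \pm e_i$, and put $\sigma_u = \frac14\sum_j (\chi_ue_j)\cdot e^j$. Since $\chi_u$ is skew, $\sigma_u$ is trace-free on $\cS$ and $\sigma_u\cdot a - a\cdot\sigma_u = \chi_ua$. By (D5) and (D6), $D'_u = D_u + \sigma_u$ on $\cS$. In particular $D'_b = D_b$. Writing $\chi_{ijk} = \la\chi_{e_i}e_j,e_k\ra = -\chi_{ikj}$, the two Dirac operators differ by
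\[
\frac12\sum_i e^i\cdot\sigma_{e_i} = -\frac18\sum_{i,j,k}\chi_{ijk}\, e^i\cdot e^j\cdot e^k.
\]
The terms with distinct indices cancel, because $\chi_{ijk}+\chi_{jki}+\chi_{kij} = 0$ by (D3). The remaining terms, with $i=j$ or $i=k$, add up to $\frac14\sum_j(\tr X_{e_j})\,e^j = 0$.
\end{proof}

\end{document}
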